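\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathbb{G}_{\R,\geq 0}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Wilson loop diagrams without admissibility:\\ equivalence classes via flips, rigidity and polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwala, Fryer and Yeats determined when two weakly admissible Wilson loop diagrams have the same matroid. We answer the same question for arbitrary diagrams, with no condition on crossings or density: the matroids agree exactly when, after redundant propagators are removed, the diagrams are joined by flips of single propagators. Under the density condition alone, the classes are described by rigid components in the sense of planar rigidity theory. We also characterize the positroids of weakly admissible diagrams among all positroids, recover each of them from the normal space of a face of the associahedron, and give an explicit formula for their number.
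\end{abstract}

\section{Introduction}

A Wilson loop diagram $W$ with $k$ propagators on $n$ vertices indexes a term in a scattering amplitude of SYM $N=4$ theory. Agarwala and Marin-Amat \cite{AM} attached a matroid $M(W)$ to it. They showed that $M(W)$ is a positroid, and so labels a cell of $\Gr(k,n)$, if $W$ is \emph{weakly admissible}. This is the conjunction of two conditions: no two propagators cross, and any $q\geq1$ propagators are supported on at least $q+3$ vertices. We call a diagram \emph{sparse} if it satisfies the second condition.

The main theorem of Agarwala, Fryer and Yeats \cite[Section 3.3]{AFY1} says that two weakly admissible diagrams have the same matroid if and only if they are related by replacements of exact subdiagrams. They also match the resulting classes with the faces of an associahedron up to parallelism \cite[Section 4.2]{AFY1}, and they leave open the problem of counting these classes. Their proofs pass through polygon dissections and so use both conditions. In this paper we remove both conditions from the classification, and we determine and count the positroids in question.

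Several earlier results are close to ours. Replacing an exact subdiagram preserves the matroid even in the presence of crossings \cite{AM}. Marcott \cite[Section 8]{Marcott} treated diagrams as presentations of transversal matroids and showed that a sparse diagram gives a positroid precisely when it is equivalent to a non-crossing one. The Grassmann necklaces and the boundaries of the cells are studied in \cite{AFY2} and \cite{ADY}. On the matroid side, a transversal matroid has a unique maximal presentation \cite{Bondy}, and Brualdi and Dinolt \cite{BD} described all its presentations through its lattice of cyclic flats; see also \cite{FO}, and see \cite{AR} for moves on the directed graphs presenting the dual matroid. Our first theorem can be seen as a local counterpart of the Brualdi--Dinolt description, though its proof does not use it.

Our results are the following. Two arbitrary Wilson loop diagrams have the same matroid if and only if they are related by flips and by insertions and deletions of redundant propagators. Moreover, this can be tested by comparing one integer between $0$ and $4$ for each propagator (Theorem~\ref{thm main}). For sparse diagrams, crossing or not, the relation becomes that of \cite{AFY1}. In that case we determine more generally when one matroid is a quotient of the other (Theorem~\ref{thm sparse}). Next we recognize the positroids of weakly admissible diagrams among all positroids by three conditions on their small cocircuits (Theorem~\ref{thm image}). We explain the link with the associahedron by showing that the normal space of a face is the row space of a matrix of the diagram, and we extend this link to crossing diagrams (Theorem~\ref{thm normal}). Finally, we prove that for $0\le k\le n-4$ the number of cells of $\Gr(k,n)$ arising from weakly admissible diagrams is
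\[
\frac1{n-1}\sum_{r=1}^{k+1}\binom{n+r-2}{r}\binom{n-k-4}{r-1}\binom{n+r-1}{k+1-r}
\]
(Theorem~\ref{thm count}). This solves the counting problem of \cite{AFY1}.

\subsection{Roadmap}

Section~\ref{sec background} fixes notation and lists the facts about positroids that we quote. Section~\ref{sec equiv} contains the classification, first for arbitrary diagrams (Subsection~\ref{sec flips}) and then for sparse and for weakly admissible ones (Subsections~\ref{sec rigid} and~\ref{sec planar}). Section~\ref{sec image} identifies the positroids that occur. Its first step, Lemma~\ref{lem intervals}, is used again in Section~\ref{sec assoc}, which treats the associahedron and the enumeration.

\section{Background}\label{sec background}

\subsection{Wilson loop diagrams}

Throughout, $n\geq4$ and the elements of $[n]$ are read modulo $n$.

\begin{dfn}
A \emph{Wilson loop diagram} $W=(\cP,[n])$ is a finite multiset $\cP$ of unordered pairs $p=(i,j)$ with $i\ne j$, called \emph{propagators}. The \emph{support} of $p$ is the set of vertices $V(p)=\{i,i+1,j,j+1\}$. For $Q\subseteq\cP$ we put $V(Q)=\bigcup_{p\in Q}V(p)$, and we call $|V(Q)|-|Q|$ the \emph{excess} of $Q$.
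\end{dfn}

Repeated propagators count as different elements of $\cP$. We write $W+p$, $W-p$ and $Q+p$ for the result of adding or removing one copy of $p$. Intersections and differences of propagator sets are those of multisets.

\begin{dfn}
A diagram is \emph{sparse} (``well defined'' in \cite{AM}) if every non-empty $Q\subseteq\cP$ has excess at least $3$. In a sparse diagram, the sets of excess $3$ are called \emph{exact}. Two sparse diagrams differ by an \emph{exact move} if one is obtained from the other by replacing an exact set with an exact set having the same support. A sparse diagram is \emph{weakly admissible} if no two propagators \emph{cross}, that is, there are no $(a,c),(b,d)\in\cP$ with $a<b<c<d$.
\end{dfn}

As in \cite{AFY1}, we draw $W$ in a convex $n$-gon with \emph{corners} labelled by $[n]$. The vertex $v$ of $W$ corresponds to the \emph{side} joining the corners $v-1$ and $v$, and a pair of non-adjacent corners is a \emph{diagonal}. Let $\tau(W)$ be the multigraph on the corners whose edges are the $n$ sides and the propagators. The propagators of a sparse diagram are distinct diagonals.

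\subsection{Matroids and positroids}

We use \cite{Oxley} for matroid theory. Let $C(W)$ be the matrix with a row for each $p\in\cP$, having independent variables in the columns $V(p)$ and zeros elsewhere. Its column matroid $M(W)$ is the transversal matroid presented by the supports. By K\"onig's theorem its rank function is
\[
\rk(Y)=\min_{Q\subseteq\cP}\big(|Y\cap V(Q)|+|\cP\setminus Q|\big).
\]
We will mostly work with the rank function of the dual matroid. For any matroid $M$ on $[n]$ this is $\rho_M(X)=|X|+\rk([n]\setminus X)-\rk([n])$. Writing $\rho_W=\rho_{M(W)}$, we get
\begin{equation}\label{eq rho}
\rho_W(X)=\mu_W(X)-\mu_W(\emptyset),\qquad\text{where}\quad \mu_W(X)=\min_{Q\subseteq\cP}\big(|X\cup V(Q)|-|Q|\big).
\end{equation}
The function of $Q$ being minimized is submodular. Hence the sets attaining $\mu_W(X)$ are closed under intersection, and there is a smallest one.

We call $W$ \emph{reduced} if $M(W)$ has rank $|\cP|$. This is the same as $\mu_W(\emptyset)=0$, so for reduced diagrams $\rho_W=\mu_W$. Sparse diagrams are reduced.

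A matroid $M'$ on $[n]$ is a \emph{quotient} of $M$ if $\rk_{M'}(Y)-\rk_{M'}(X)\le\rk_M(Y)-\rk_M(X)$ for all $X\subseteq Y$. This implies $\rho_M\le\rho_{M'}$. The matroid of a subspace $C\subseteq\R^n$ is the column matroid of any matrix with row space $C$. If $C'\subseteq C$, then the matroid of $C'$ is a quotient of that of $C$.

The subspaces of dimension $k$ with nonnegative Pl\"ucker coordinates form $\Gr(k,n)$. Their matroids are the \emph{positroids}, and the points of $\Gr(k,n)$ with a given matroid form a \emph{cell}. We quote four facts.
\begin{enumerate}
\item[(P1)] A positroid is determined by the ranks of the cyclic intervals of $[n]$, since these determine its Grassmann necklace \cite{Postnikov,Oh}.
\item[(P2)] If $C\in\Gr(k,n)$, then negating every second coordinate of $C^\perp$ gives a point of $\Gr(n-k,n)$ (see \cite{Postnikov,ARW}).
\item[(P3)] If $M$ is a positroid and $Y\subseteq[n]$, then $M|Y\oplus M/Y$ is a positroid, because every face of a positroid polytope is a positroid polytope. The connected components of a positroid form a non-crossing partition of $[n]$ \cite[Sections 5 and 7]{ARW}.
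\item[(P4)] If $W$ is weakly admissible, then $M(W)$ is a positroid \cite[Corollary 3.39]{AM}.
\end{enumerate}

\section{Flips, rigid components, and equivalence classes of diagrams}\label{sec equiv}

In this section we decide when two diagrams have the same matroid. We begin with no hypotheses, and then see what each of the two admissibility conditions adds.

\subsection{Flips of arbitrary diagrams}\label{sec flips}

Without sparsity, replacing sets of excess $3$ gives a relation that is wrong in both directions.

\begin{eg}\label{eg fail}
Let $n=6$. The diagrams $\{(1,3),(1,3)\}$ and $\{(1,2),(2,3)\}$ both give the uniform matroid of rank $2$ on $\{1,2,3,4\}$, with loops $5$ and $6$. However, the only sets of excess $3$ in the first diagram are its single propagators, and no other pair has their support. In the other direction, $\{(1,3),(1,3),(1,5)\}$ and $\{(1,3),(3,5),(1,5)\}$ both have excess $3$ and support $[6]$, but $\{5,6\}$ is dependent only in the first.
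\end{eg}

The remedy is to measure exactness relative to a chosen propagator.

\begin{dfn}\label{dfn flip}
A set $Q\subseteq\cP$ is \emph{exact at $p$} if it contains $p$ and has the least excess among the subsets of $\cP$ that contain $p$. A propagator is \emph{redundant} if it belongs to every subset of $\cP$ of least excess.

Two diagrams $W+p$ and $W+p'$ differ by a \emph{flip} if there is a set $Q$ of propagators of $W$ such that $Q+p$ is exact at $p$ in $W+p$, the set $Q+p'$ is exact at $p'$ in $W+p'$, and $V(Q+p)=V(Q+p')$.
\end{dfn}

In a sparse diagram, a set is exact at $p$ if and only if it is exact and contains $p$. So a flip between sparse diagrams is an exact move that changes one propagator. The usual flip of a diagonal lying between two triangles of $\tau(W)$ is an instance.

\begin{lem}\label{lem moves}
Let $W$ be any Wilson loop diagram.
\begin{enumerate}
\item $W+p$ and $W+p'$ differ by a flip if and only if
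\[\mu_W(V(p))=\mu_W(V(p'))=\mu_W(V(p)\cup V(p')).\]
\item Flips and deletions of redundant propagators do not change the matroid.
\item If $W$ is not reduced, then it has a redundant propagator.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $Q+p$ is exact at $p$ if and only if $Q$ attains $\mu_W(V(p))$. Thus if $Q$ witnesses a flip, then
\[\mu_W(V(p)\cup V(p'))\le|V(Q+p)|-|Q|=\mu_W(V(p))=\mu_W(V(p')),\]
and equality holds because $\mu_W$ is monotone. Conversely, suppose the three numbers agree and let $Q$ attain $\mu_W(V(p)\cup V(p'))$. Then
\[|V(Q+p)|-|Q|\ge\mu_W(V(p))=|V(Q+p+p')|-|Q|.\]
Hence $V(Q+p)=V(Q+p+p')$ and $Q$ attains $\mu_W(V(p))$. The same holds for $p'$, so $Q$ witnesses a flip.

(2) Separating the sets that contain $p$ from those that do not gives
\begin{equation}\label{eq add}
\mu_{W+p}(X)=\min\{\mu_W(X),\ \mu_W(X\cup V(p))-1\}.
\end{equation}
For a flip, item 1 and \eqref{eq rho} say that $V(p)$ and $V(p')$ have the same closure in $M(W)^*$. So $\mu_W(X\cup V(p))=\mu_W(X\cup V(p'))$ for every $X$, and $\mu_{W+p}=\mu_{W+p'}$.

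If $p$ is redundant in $W+p$, then $\mu_W(V(p))-1<\mu_W(\emptyset)$, so $\rho_W(V(p))=0$. It follows that $\mu_W(X\cup V(p))=\mu_W(X)$ for every $X$. Then $\mu_{W+p}=\mu_W-1$ by \eqref{eq add}, and $\rho_{W+p}=\rho_W$.

(3) The smallest set attaining $\mu_W(\emptyset)<0$ is non-empty, and its elements are redundant.
\end{proof}

The next lemma produces a flip that brings one diagram closer to another.

\begin{lem}\label{lem exchange}
Let $W=(\cP,[n])$ and $W'=(\cP',[n])$ be reduced, let $p'\in\cP'\setminus\cP$, and put $m=\rho_W(V(p'))$. Suppose that $\rho_{W'}(V(p'))\ge m$, and that $\rho_W(V(p))\ge m$ for every $p\in\cP\setminus\cP'$. Then there is $p\in\cP\setminus\cP'$ such that $W$ and $W-p+p'$ differ by a flip.
\end{lem}

\begin{proof}
Let $Q\subseteq\cP$ be the smallest set attaining $\mu_W(V(p'))=m$. If $Q\subseteq\cP\cap\cP'$, then $Q+p'\subseteq\cP'$, which gives $\rho_{W'}(V(p'))\le m-1$. This is excluded, so $Q$ contains some $p\in\cP\setminus\cP'$. Put $W_0=W-p$.

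Every set attaining $\mu_W(V(p'))$ contains $p$, so $\mu_{W_0}(V(p'))\ge m+1$. By \eqref{eq add} we have $\mu_{W_0}(V(p))=\mu_W(V(p))+1\ge m+1$. Finally, the set $Q-p$ shows that
\[\mu_{W_0}(V(p)\cup V(p'))\le|V(p')\cup V(Q)|-|Q|+1=m+1.\]
By monotonicity all three numbers equal $m+1$, and Lemma~\ref{lem moves}(1) applies.
\end{proof}

\begin{thm}\label{thm main}
For arbitrary Wilson loop diagrams $W=(\cP,[n])$ and $W'=(\cP',[n])$, the following are equivalent.
\begin{enumerate}
\item $M(W)=M(W')$.
\item $\rho_W(V(p))=\rho_{W'}(V(p))$ for every propagator $p$ of $W$ or of $W'$.
\item $W$ and $W'$ are joined by a sequence of flips and of insertions and deletions of redundant propagators.
\end{enumerate}
If these hold and both diagrams are reduced, then they are joined by exactly $|\cP\setminus\cP'|$ flips, which is the least possible number.
\end{thm}

\begin{proof}
Clearly 1 implies 2, and 3 implies 1 by Lemma~\ref{lem moves}(2). Assume 2. By Lemma~\ref{lem moves} we can delete redundant propagators until both diagrams are reduced, and 2 remains true.

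Suppose $\cP\neq\cP'$. Among the propagators in $\cP\setminus\cP'$ and $\cP'\setminus\cP$, choose one for which the common value in 2 is least. By symmetry we may assume that it is some $p'\in\cP'\setminus\cP$. The hypotheses of Lemma~\ref{lem exchange} hold, so $W$ can be flipped to $W-p+p'$ with $p\in\cP\setminus\cP'$. The new diagram has the same matroid and the same number of propagators as $W$. It is therefore reduced, and together with $W'$ it satisfies 2. Each of the two differences has lost one element. Repeating this, the diagrams coincide after $|\cP\setminus\cP'|$ flips. Fewer flips cannot suffice, since a flip changes only one propagator.
\end{proof}

In particular, the $\binom n2$ numbers $\rho_W(\{i,i+1,j,j+1\})\in\{0,\dots,4\}$ determine $M(W)$ among the matroids of all diagrams. The first two diagrams of Example~\ref{eg fail} are joined by two flips, through $\{(1,2),(1,3)\}$.

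\begin{rmk}
The shape of the sets $V(p)$ played no role in this subsection. Theorem~\ref{thm main} therefore holds for presentations of any transversal matroid. For instance, it applies to propagators with any number of ends on any number of loops.
\end{rmk}

\subsection{Sparse diagrams and rigid components}\label{sec rigid}

For a set $S$ of corners, let $V(S)=\bigcup_{i\in S}\{i,i+1\}$, let $\cP(S)$ consist of the propagators with both ends in $S$, and let $e(S)$ be the number of edges of $\tau(W)$ with both ends in $S$. A vertex $v$ occurs twice in the union $V(S)$ exactly when the side $v$ has both ends in $S$. Therefore
\begin{equation}\label{eq laman}
f(S):=2|S|-e(S)=|V(S)|-|\cP(S)|.
\end{equation}
The function $f$ is submodular.

\begin{lem}\label{lem laman}
$W$ is sparse if and only if $f(S)\geq3$ for every set $S$ of at least two corners.
\end{lem}

\begin{proof}
Let $W$ be sparse. If $\cP(S)$ is empty, then $f(S)=|V(S)|\ge3$. Otherwise $f(S)$ is at least the excess of $\cP(S)$. Conversely, if $S$ is the set of ends of a non-empty $Q\subseteq\cP$, then the excess of $Q$ is at least $f(S)$.
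\end{proof}

This is Laman's condition \cite{Laman} for the edges of $\tau(W)$ to be independent as the bars of a generic framework in the plane, and we borrow the language of that subject. For sparse $W$, a set $S$ of at least two corners is \emph{rigid} if $f(S)=3$. The maximal rigid sets are the \emph{rigid components} of $W$. The two ends of any edge of $\tau(W)$ form a rigid set.

\begin{lem}\label{lem components}
Let $W$ be sparse, and let $S$ be a set of at least two corners.
\begin{enumerate}
\item $\rho_W(X)\ge\min\{|X|,3\}$ for every $X\subseteq[n]$.
\item $\rho_W(V(S))=3$ if and only if $S$ lies in a rigid component.
\item Two rigid components share at most one corner. If every two corners of $S$ lie in a common rigid component, then so does all of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In \eqref{eq rho} the empty set contributes $|X|$, and every other set contributes at least $3$.

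(2) If $S\subseteq B$ with $B$ rigid, then $\rho_W(V(S))\le|V(B)|-|\cP(B)|=3$, and item 1 gives equality. Conversely, suppose $|V(S)\cup V(Q)|-|Q|=3$, and let $S'$ consist of $S$ and the ends of $Q$. Then $V(S')=V(S)\cup V(Q)$ and $\cP(S')\supseteq Q$. Hence $f(S')\le3$, and $S'$ is rigid.

(3) By submodularity and Lemma~\ref{lem laman}, two rigid sets that share two corners have rigid union. This proves the first statement. Now suppose that three corners $a,b,c$ lie pairwise in components $B_1,B_2,B_3$, but not all in one component. Then the $B_i$ are distinct, and their pairwise intersections are $\{a\}$, $\{b\}$ and $\{c\}$. Their union has $\sum|B_i|-3$ corners and at least $2\sum|B_i|-9$ edges. It is therefore rigid, which contradicts maximality. So the unique component containing two given corners of $S$ contains every other corner of $S$.
\end{proof}

\begin{thm}\label{thm sparse}
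For sparse diagrams $W$ and $W'$ on $[n]$, with or without crossings, the following are equivalent.
\begin{enumerate}
\item $M(W')$ is a quotient of $M(W)$.
\item Every rigid component of $W'$ lies in a rigid component of $W$.
\item $W'$ is obtained from $W$ by exact moves followed by deletions of propagators.
\end{enumerate}
In particular, $M(W)=M(W')$ if and only if $W$ and $W'$ have the same rigid components, if and only if they are related by exact moves.
\end{thm}

\begin{proof}
If 1 holds, then $\rho_W\le\rho_{W'}$, and Lemma~\ref{lem components} gives 2.

Assume 2. Then $\rho_W(V(p))=3$ for every propagator $p$ of either diagram. So Lemma~\ref{lem exchange} applies, with $m=3$, to any $p'\in\cP'\setminus\cP$. The flipped diagram is reduced and has matroid $M(W)$. Hence a non-empty set $Q$ of its propagators has excess at least $\rho_W(V(Q))\geq3$. So the flipped diagram is sparse, and the flip is an exact move. We repeat this until all of $\cP'$ is present and then delete the other propagators. This gives 3.

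If two sparse diagrams differ by an exact move, then the support of any propagator of either one lies in the support of an exact set of each. So condition 2 of Theorem~\ref{thm main} holds, with all values equal to $3$, and the matroids agree. Deleting propagators deletes rows of $C(W)$ and gives a quotient. Thus 3 implies 1.

For the last statement, apply the equivalence in both directions. No deletions can occur when the ranks are equal.
\end{proof}

A \emph{Laman graph} on a set $B$ is a graph with $2|B|-3$ edges in which any $s\geq2$ points span at most $2s-3$ edges.

\begin{cor}\label{cor fibre}
Let $W$ be sparse. The sparse diagrams with matroid $M(W)$ are obtained, each exactly once, by choosing for every rigid component $B$ of $W$ a Laman graph on $B$ that contains all sides with both ends in $B$.
\end{cor}

\begin{proof}
Such a diagram has the same rigid components as $W$, and each of its edges lies in exactly one of them. So it comes from a unique choice.

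Conversely, replace the graph on one component $B$, and let $f'$ be the new function \eqref{eq laman}. If $S\supseteq B$ or $|S\cap B|\le1$, then $f'(S)=f(S)$. For any other $S$,
\[f'(S)\ge f'(S\cup B)+f'(S\cap B)-f'(B)\ge3.\]
So the new diagram is sparse. The old and new propagators on $B$, if there are any, form exact sets with support $V(B)$. Hence the matroid and the components are unchanged, and we can go on to the next component.
\end{proof}

\subsection{Weakly admissible diagrams and shaded dissections}\label{sec planar}

A simple non-crossing graph on $s\ge3$ points in convex position has at most $2s-3$ edges, with equality exactly for triangulations. By Lemma~\ref{lem laman}, the weakly admissible diagrams are thus the dissections of the $n$-gon. Their rigid sets with at least three corners are the corner sets of the convex polygons that are unions of triangular faces.

\begin{dfn}
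A \emph{shaded dissection} is a dissection of the $n$-gon in which some faces are shaded, so that all triangles are shaded and no two shaded faces share an edge. For weakly admissible $W$, let $\sigma(W)$ be the shaded dissection obtained from $\tau(W)$ by shading the triangles and then erasing every diagonal that separates two triangles.
\end{dfn}

The rigid components of $W$ are the corner sets of the shaded faces of $\sigma(W)$ and of the edges lying on no shaded face. So the components and $\sigma(W)$ determine each other. Every shaded dissection arises, by triangulating its shaded faces in any way. Theorem~\ref{thm sparse} therefore specializes to the main theorem of \cite{AFY1}, in the following form.

\begin{cor}\label{cor shaded}
Weakly admissible diagrams $W$ and $W'$ have the same matroid if and only if $\sigma(W)=\sigma(W')$. If the shaded faces of $\sigma(W)$ have $m_1,\dots,m_s$ corners, then the number of such $W'$ is $\prod_i\frac1{m_i-1}\binom{2m_i-4}{m_i-2}$.
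\end{cor}

\begin{rmk}
In the version of \cite{AFY1} that we have used, the Catalan factors are indexed by the sizes of the supports of the non-trivial maximal exact subdiagrams. They should be indexed by the numbers of corners, as above. For example, $\{(1,4),(2,4)\}$ on $[8]$ is supported on five vertices, but its class contains only two weakly admissible diagrams. It contains three sparse ones, the third being $\{(1,3),(2,4)\}$.
\end{rmk}

\section{The positroids that arise from diagrams}\label{sec image}

So far we have compared $M(W)$ with the matroids of other diagrams. We now compare it with all positroids. The first step is to find out which numerical values of $C(W)$ still have the correct ranks on cyclic intervals.

\subsection{Nondegenerate specializations}

\begin{dfn}
Let $W$ be weakly admissible. A \emph{nondegenerate specialization} of $C(W)$ is a real matrix with rows $u_p$, for $p\in\cP$, such that $u_p$ has support exactly $V(p)$, and such that the restrictions of $u_p$ and $u_q$ to $\{i,i+1\}$ are not proportional whenever $p\ne q$ share the corner $i$.
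\end{dfn}

For $|\cP|\le n-4$, the next lemma can also be deduced from the factorization of the Grassmann necklace minors in \cite{AFY2}. We give a direct proof.

\begin{lem}\label{lem intervals}
Let $W$ be weakly admissible. In any nondegenerate specialization of $C(W)$, every cyclic interval of columns has the same rank as in $M(W)$. In particular, the rows are independent.
\end{lem}

\begin{proof}
A generic specialization is nondegenerate. So it is enough to show that the rank of a cyclic interval $I$ is the same for all nondegenerate specializations. By Lemma~\ref{lem components}(1) the interval $[n-1]$ already has full rank in $M(W)$, so we may assume $I\neq[n]$. After a rotation, $I=\{1,\dots,b\}$ with $1\le b<n$.

For $0\le i\le b$ let $E_i$ be a separate copy of the plane $\R^{\{i,i+1\}}$. Let $\pi\colon\bigoplus_i E_i\to\R^I$ add the components and forget the coordinates outside $I$. The kernel of $\pi$ has a basis of $b+2$ vectors. These are the unit vectors $e_0\in E_0$ and $e_{b+1}\in E_b$ and, for each $v\in I$, the difference of the copies of $e_v$ in $E_{v-1}$ and $E_v$.

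Lift $u_p|_I$ by placing $u_p|_{\{i,i+1\}}$ in $E_i$ for each end $i$ of $p$ with $0\le i\le b$. Let $\mathcal F$ consist of the non-zero lifts and the basis of the kernel. Then $I$ has rank $\dim\spn\mathcal F-(b+2)$. Each member of $\mathcal F$ has a non-zero component in one plane or in two, and we call it a \emph{stub} or a \emph{link} accordingly. Nondegeneracy and the absence of crossings give two properties.
\begin{enumerate}
\item[(A)] In each plane, the components of the members meeting it are pairwise non-proportional.
\item[(B)] The links form a simple non-crossing graph on the linearly ordered set of planes, and no stub lies strictly between the two ends of a link.
\end{enumerate}
We show, by induction on the number of planes, that for any family with these properties the dimension of the span depends only on the positions of the stubs and links.

Suppose that some plane meets $d\le2$ members. By (A), these members are independent modulo all the others. Removing them and the plane lowers the dimension by $d$ and preserves (A) and (B).

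Suppose instead that every plane meets at least three members. Then all links join consecutive planes. Indeed, a plane strictly inside a shortest link with non-consecutive ends would, by (B), have no stub and at most two links. The first plane therefore has at most one link, and so at least two stubs. These span it, by (A). Passing to the quotient by this plane lowers the dimension by $2$, removes its stubs, and turns its link, if it has one, into a stub. Properties (A) and (B) still hold, because all remaining links join consecutive planes. In both cases the step depends only on the positions, which completes the induction.
\end{proof}

\subsection{A characterization by cocircuits}

For a matroid $M$ on $[n]$, let $D(M)$ be the set of diagonals $p$ with $\rho_M(V(p))\le3$, that is, those for which $V(p)$ contains a cocircuit. In the next theorem, the equivalence of 1 and 2 is due to Marcott \cite[Section 8]{Marcott}; our proof does not rely on it.

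\begin{thm}\label{thm image}
For a positroid $M$ of rank $k$ on $[n]$, the following are equivalent.
\begin{enumerate}
\item $M=M(W)$ for a weakly admissible diagram $W$.
\item $M=M(W)$ for a sparse diagram $W$.
\item $M$ has the following three properties:
\begin{enumerate}
\item[(i)] every cocircuit has at least four elements;
\item[(ii)] if $(a,b)$, $(b,c)$ and $(a,c)$ all lie in $D(M)$, then $\rho_M(V(\{a,b,c\}))=3$;
\item[(iii)] $D(M)$ contains $k$ diagonals that form a sparse diagram.
\end{enumerate}
\end{enumerate}
In this case every set of $k$ non-crossing diagonals in $D(M)$ is a diagram with matroid $M$.
\end{thm}

\begin{proof}
Condition 1 implies 2 by definition, and 2 implies 3 by Lemma~\ref{lem components}.

Assume 3, and choose $C\in\Gr(k,n)$ with matroid $M$. Let $z_v$ be the image of the unit vector $e_v$ in $\R^n/C$. These vectors represent $M^*$, so any three of them are independent by (i). The spaces $L_i=\spn(z_i,z_{i+1})$ are thus distinct and two-dimensional. For $p=(a,c)\in D(M)$, the space $\Pi_p=L_a+L_c$ has dimension $3$, and $y_p=L_a\cap L_c$ has dimension $1$.

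\smallskip
\emph{Step 1: $L_a\cap L_b\cap L_c=0$ for any three distinct corners.}
Suppose not. If two of the corners are adjacent, say $b=a+1$, then $L_a\cap L_b$ is spanned by $z_b$. So $z_b,z_c,z_{c+1}$ are dependent, contrary to (i). Hence the three pairs are diagonals, and they lie in $D(M)$. By (ii), the six vectors indexed by $T=V(\{a,b,c\})$ span a space $\Pi$ of dimension $3$.

By (P2), after changing the signs of some $z_v$, all ordered maximal minors of $z_1,\dots,z_n$ are nonnegative. Choose $J\subseteq[n]\setminus T$ indexing a basis modulo $\Pi$. For a triple $I\subseteq T$, the minor on $I\cup J$ equals the determinant of the vectors $(z_v)_{v\in I}$ in $\Pi$, suitably normalized, times $\prod_{v\in I}(-1)^{|\{j\in J\,:\,j<v\}|}$. So after further sign changes, all ordered $3\times3$ determinants of the six vectors are positive. This is unaffected by cyclic relabelling. We may therefore number them $1,\dots,6$ so that the three spaces are spanned by the pairs $12$, $34$ and $56$.

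Write $[ijl]$ for the determinants. The Pl\"ucker relations
\[[134][245]=[124][345]+[145][234],\qquad [145][256]=[125][456]+[156][245]\]
give
\[\frac{[134]}{[234]}>\frac{[145]}{[245]}>\frac{[156]}{[256]}.\]
A non-zero vector common to the three spaces can be scaled to the form $z_1-\lambda z_2$. The first and last ratios then both equal $\lambda$, a contradiction.

\smallskip
\emph{Step 2: if $p=(a,c)$ and $q=(b,d)$ lie in $D(M)$ and cross, then $\Pi_p=\Pi_q$.}
By (i), $V(p)$ is a cocircuit. Putting $Y=[n]\setminus V(p)$, it is therefore a connected component of $M|Y\oplus M/Y$. By (P3), each component of $M|Y$ lies within one of the two arcs, possibly empty, that make up $Y$. The dual matroid $M^*/V(p)$ has the same components, and it is represented by the $z_v$ modulo $\Pi_p$. Since $b$ and $d$ lie on opposite sides of $p$, this gives
\begin{equation}\label{eq direct}
(\Pi_p+L_b)\cap(\Pi_p+L_d)=\Pi_p.
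\end{equation}
In particular $y_q\subseteq\Pi_p$, and by symmetry $y_p\subseteq\Pi_q$. Also $y_p\ne y_q$, by Step 1.

Suppose $\Pi_p\ne\Pi_q$. Then $\Pi_p\cap\Pi_q=y_p+y_q$ has dimension $2$, so $(\Pi_p+\Pi_q)/\Pi_p$ has dimension $1$. By \eqref{eq direct}, this quotient is the direct sum of the images of $L_b$ and $L_d$. So one of them, say $L_b$, lies in $\Pi_p$. Then $L_b=\Pi_p\cap\Pi_q$ contains $y_p=L_a\cap L_c$, contrary to Step 1.

\smallskip
\emph{Step 3: $D(M)$ contains $k$ non-crossing diagonals.}
Let $\cP$ be as in (iii), and group its members by the space $\Pi_p$. For one such space $\Pi$, let $S=\{i:L_i\subseteq\Pi\}$. Every diagonal $d$ with both ends in $S$ lies in $D(M)$ and has $\Pi_d=\Pi$. The group of $\Pi$ is thus $\cP(S)$. By Lemma~\ref{lem laman}, $\cP(S)$ and the sides within $S$ number at most $2|S|-3$ in total. A triangulation of the polygon on $S$ (a single edge if $|S|=2$) has $2|S|-3$ edges, and it includes those sides. We may therefore replace $\cP(S)$ by equally many diagonals of this triangulation. Do this for every group. Diagonals from different groups are distinct, and by Step 2 they do not cross.

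\smallskip
\emph{Step 4.} Let $W$ consist of any $k$ non-crossing diagonals in $D(M)$. For each propagator $p$ the set $V(p)$ is a cocircuit, so $C$ contains a vector $u_p$ with support exactly $V(p)$. Suppose that $u_{(a,b)}$ and $u_{(a,c)}$ were proportional on $\{a,a+1\}$ with $b\neq c$. The image of this common part in $\R^n/C$ would be a non-zero vector of $L_a\cap L_b\cap L_c$, contrary to Step 1. So the $u_p$ form a nondegenerate specialization of $C(W)$. By Lemma~\ref{lem intervals} they span $C$, and $M$ and $M(W)$ have the same ranks on cyclic intervals. By (P4) and (P1), $M=M(W)$.
\end{proof}

\begin{eg}
Condition (ii) cannot be omitted. The rank $2$ positroid on $[6]$ with parallel classes $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ has $D(M)=\{(1,3),(3,5),(1,5)\}$. It satisfies (i) and (iii), but $\rho_M([6])=4$.
\end{eg}

Marcott \cite{Marcott} showed that $C(W)$ parametrizes the cell of $W$ up to a set of measure zero. Step 4, which applies to every point of the cell, and Lemma~\ref{lem intervals} together give an exact statement.

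\begin{cor}
If $W$ is weakly admissible with $k$ propagators, then its cell consists precisely of the points of $\Gr(k,n)$ that are row spaces of nondegenerate specializations of $C(W)$.
\end{cor}

\section{Associahedra and the number of cells}\label{sec assoc}

In \cite{AFY1}, equality of positroids and parallelism of faces are each compared with retriangulation. We first connect them directly, by a linear map which also makes sense for crossing diagrams. We then count the classes.

\subsection{Normal spaces as Wilson loop matrices}

Let $x_1,\dots,x_n\in\R^2$ be the corners of a strictly convex polygon, in counterclockwise order. To a triangulation, associate the point of $\R^n$ whose $i$th coordinate is the total area of the triangles at $x_i$. The convex hull $A_n$ of these points is the associahedron used in \cite{AFY1}.

We regard normal vectors as functions on the corners, and we use the following facts from \cite[Section 3]{CSZ}. The functions normal to all of $A_n$ are the affine ones. The facet of a diagonal $p$ has a normal vector $\omega_p$ equal to the distance from $p$ on one side of $p$, and to zero on the other. The face of a weakly admissible $W$ lies on exactly the facets $p\in\cP$. So its normal space is spanned by the affine functions and these $\omega_p$.

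Let $\ell_v$ be the affine function that sends $x$ to the signed area of the triangle $x_{v-1}x_vx$. It vanishes on the side $v$ and is positive on the rest of the polygon. Any three of the $\ell_v$ are independent. Indeed, a relation must have coefficients of both signs, so it writes one of the three as a nonnegative combination of the others. Evaluating at the midpoint of that one's side gives a contradiction.

For $h\in\R^n$, let $h^{(v)}$ be the affine function that agrees with $h$ at $x_{v-1}$, $x_v$ and $x_{v+1}$. Since $h^{(v)}-h^{(v-1)}$ vanishes at $x_{v-1}$ and $x_v$, we can define a linear map $\Phi\colon\R^n\to\R^n$ by
\[h^{(v)}-h^{(v-1)}=\Phi(h)_v\,\ell_v.\]
Its kernel consists of the affine functions, and its image lies in $K=\{u:\sum_vu_v\ell_v=0\}$.

\begin{dfn}
For a sparse diagram $W$, let $N(W)=\spn\{\Phi(\omega_p):p\in\cP\}$.
\end{dfn}

Thus the faces of two weakly admissible diagrams have parallel affine hulls of the same dimension exactly when $N(W)=N(W')$.

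\begin{thm}\label{thm normal}
\begin{enumerate}
\item For every convex polygon and every weakly admissible $W$, the vectors $\Phi(\omega_p)$ form a nondegenerate specialization of $C(W)$. Hence $M(W)$ is the unique positroid with the same ranks on cyclic intervals as $N(W)$. For weakly admissible $W$ and $W'$, we have $N(W)=N(W')$ if and only if $M(W)=M(W')$.
\item For all convex polygons outside a proper algebraic subset, and all sparse $W$ and $W'$, the matroid of $N(W)$ is $M(W)$, and $N(W')\subseteq N(W)$ if and only if $M(W')$ is a quotient of $M(W)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p=(i,j)$ be a diagonal and put $u_p=\Phi(\omega_p)$. The function $\omega_p^{(v)}$ is the same for all corners $v$ strictly on one side of $p$. So $u_p$ is supported in $V(p)$. It is non-zero because $\omega_p$ is not affine. Since any three $\ell_v$ are independent, its support is exactly $V(p)$, and it spans $K\cap\R^{V(p)}$.

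We record one observation for use in both parts.
\begin{quote}
$(*)$ If $W$ and $W'$ are sparse, the $u_p$ with $p\in\cP$ are independent, and $M(W')$ is a quotient of $M(W)$, then $N(W')\subseteq N(W)$.
\end{quote}
Indeed, by Theorem~\ref{thm sparse} each $p'\in\cP'$ has both ends in a rigid component $B$ of $W$. The space $K\cap\R^{V(B)}$ has dimension $|V(B)|-3=|\cP(B)|$. So it is spanned by the $u_p$ with $p\in\cP(B)$, and it contains $u_{p'}$.

(1) The non-zero affine function
\[(u_p)_i\ell_i+(u_p)_{i+1}\ell_{i+1}=-(u_p)_j\ell_j-(u_p)_{j+1}\ell_{j+1}\]
vanishes at $x_i$ and at $x_j$. Different diagonals at $x_i$ span different lines, so their vectors are not proportional on $\{i,i+1\}$. This is nondegeneracy. The remaining claims follow from Lemma~\ref{lem intervals}, (P1), (P4) and $(*)$.

(2) For any $\lambda=(\lambda_1,\dots,\lambda_n)\in(\R^3)^n$, let $u_p(\lambda)$ be the relation among the four vectors $(\lambda_v)_{v\in V(p)}$ given by Cramer's rule. Fix a sparse $W$ and a basis $J$ of $M(W)$. Let $\Delta(\lambda)$ be the minor on the columns $J$ of the matrix with rows $u_p(\lambda)$.

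This polynomial is not zero. To see this, take a generic real specialization of $C(W)$, with row space $C$. By Lemma~\ref{lem components}(1), any three of the images of the unit vectors in $\R^n/C$ are independent. They remain so under a generic linear map to $\R^3$; call the resulting vectors $\lambda_v$. The rows of the specialization are relations among the $\lambda_v$, so they are non-zero multiples of the $u_p(\lambda)$. Hence $\Delta(\lambda)\ne0$.

Identify affine functions on the plane with $\R^3$. Rescaling the $\lambda_v$ by non-zero numbers does not affect whether $\Delta$ vanishes. The rescalings of the tuples $(\ell_v)$ of convex polygons contain an open subset of $(\R^3)^n$, since the side lines of a convex polygon can be perturbed freely. So $\Delta(\ell_1,\dots,\ell_n)$ is a non-zero polynomial in the $x_i$.

There are finitely many pairs $(W,J)$. Off the zero sets of their polynomials, every basis of $M(W)$ is a basis for $N(W)$. The other maximal minors vanish because of the pattern of zeros. So $N(W)$ has matroid $M(W)$. The last claim now follows from $(*)$ and the fact that subspaces give quotients.
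\end{proof}

The independence of the $u_p$ in part 2 is also a consequence of Athanasiadis's theorem on generic discriminantal arrangements \cite{Ath}. The relation between $A_n$ and planar rigidity goes back to Rote, Santos and Streinu \cite{RSS}.

\begin{eg}
Part 2 does need a generic polygon. In a regular hexagon, the diagonal $(3,6)$ is parallel to $x_1x_2$ and to $x_4x_5$. So $\omega_{(3,6)}$ agrees with an affine function on $x_1,x_2,x_4,x_5$, and it differs from that function at both $x_3$ and $x_6$. It follows that $\{(2,4),(1,5)\}$ and $\{(2,4),(3,6)\}$ have the same space $N$. Their rigid components, and hence their matroids, are different.
\end{eg}

\subsection{Counting the cells}

Let $w(k,n)$ be the number of cells of $\Gr(k,n)$ that come from weakly admissible diagrams. By Theorem~\ref{thm image}, allowing all sparse diagrams gives no further cells. By \cite{AFY1}, or by Theorem~\ref{thm normal}(1), $w(k,n)$ is also the number of faces of $A_n$ of dimension $n-3-k$ up to parallelism. We compute it by Lagrange inversion, as Moerman and Williams \cite{MW} did for related families of coloured trees.

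\begin{thm}\label{thm count}
The series $G=x+\sum_{n\ge3}\sum_kw(k,n)\,t^{n-3-k}x^{n-1}$, in which we set $w(0,3)=1$, is determined by
\begin{equation}\label{eq gf}
x=\frac{G}{1+G}-\frac{tG^3}{1-tG}.
\end{equation}
We have $w(n-3,n)=1$, and for $0\le k\le n-4$,
\[
w(k,n)=\frac1{n-1}\sum_{r=1}^{k+1}\binom{n+r-2}{r}\binom{n-k-4}{r-1}\binom{n+r-1}{k+1-r}.
\]
\end{thm}

\begin{proof}
By Corollary~\ref{cor shaded} we are counting shaded dissections. In a dissection with $k$ diagonals, the numbers $m$ of corners of the faces satisfy $\sum(m-3)=n-3-k$. So an unshaded $m$-gon receives weight $t^{m-3}$, and a shaded face receives weight $1$. Fix one side as the root and give each other side weight $x$. The term $x$ in $G$ stands for a bare edge.

Let $U$ be the part of $G$ that comes from the bare edge and from the dissections whose root face is unshaded. An unshaded root face has $m\geq4$ corners and carries an arbitrary object on each of its $m-1$ other edges. A shaded root face has $m\ge3$ corners and carries an object counted by $U$ on each of them. Hence
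\[U=x+\frac{tG^3}{1-tG},\qquad G=U+\frac{U^2}{1-U}.\]
The second equation says that $U=G/(1+G)$, and \eqref{eq gf} follows.

By Lagrange inversion,
\begin{align*}
[x^{n-1}]G&=\frac1{n-1}[g^{n-2}]\left(\frac1{1+g}-\frac{tg^2}{1-tg}\right)^{-(n-1)}\\
&=\frac1{n-1}[g^{n-2}]\sum_{r\ge0}\binom{n+r-2}{r}(1+g)^{n+r-1}g^r\left(\frac{tg}{1-tg}\right)^r.
\end{align*}
Only $r=0$ contributes to the coefficient of $t^0$, which is $1$. For $j=n-3-k\geq1$ and $r\geq 1$, the coefficient of $t^j$ in the last factor is $\binom{j-1}{r-1}g^j$. It remains to take the coefficient of $g^{n-2-r-j}=g^{k+1-r}$ in $(1+g)^{n+r-1}$, and this gives the formula.
\end{proof}

The first values of $w(k,n)$ are as follows.
\[
\begin{array}{c|rrrrrrr|r}
n\backslash k&0&1&2&3&4&5&6&\text{total}\\\hline
4&1&1&&&&&&2\\
5&1&5&1&&&&&7\\
6&1&9&15&1&&&&26\\
7&1&14&49&35&1&&&100\\
8&1&20&112&200&70&1&&404\\
9&1&27&216&654&666&126&1&1691
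\end{array}
\]

\begin{cor}
For some constant $c>0$ we have $\sum_kw(k,n)\sim c\,\gamma^nn^{-3/2}$, where
\[\gamma^{-1}=\max_{0<g<1}\left(\frac g{1+g}-\frac{g^3}{1-g}\right),\qquad\gamma\approx5.14.\]
\end{cor}

\begin{proof}
At $t=1$, equation \eqref{eq gf} reads $G=x\phi(G)$ with $\phi(g)=\big(1-g-2g^3/(1-g^2)\big)^{-1}$. This series has positive coefficients and tends to infinity at its radius of convergence. The asymptotics for such equations \cite[Theorem VI.6]{FS} give the result, with $\gamma$ the minimum of $\phi(g)/g$ for positive $g$ inside that radius.
\end{proof}

The number of dissections has growth rate $3+2\sqrt2\approx5.83$. So there are exponentially fewer cells than weakly admissible diagrams.

\section{Conclusion}

Neither admissibility condition is needed to classify Wilson loop diagrams by their matroids, once exactness is measured at a single propagator. Sparsity turns this classification into one by rigid components, and the absence of crossings turns rigid components into shaded faces. The positroids of sparse diagrams can be recognized from their cocircuits, read off from the normal spaces of the associahedron, and counted explicitly. Diagrams that are not sparse can give further positroids, as in Example~\ref{eg fail}. Theorem~\ref{thm main} decides when two of these coincide, but we have not counted them.

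\end{document}
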